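\documentclass[10pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\oloc}{\mathcal O_{\mathrm{loc}}}
\newcommand{\dd}{\mathrm d}
\newcommand{\sA}{\mathsf A}
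\newcommand{\sB}{\mathsf B}
\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\Aut}{Aut}

\title{A Quantum Taxonomy of Twists of Supersymmetric Yang--Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which twists of supersymmetric Yang--Mills theory on $\RR^n$, for $2\le n\le 10$ and semisimple gauge Lie algebra, can be quantized to all orders in $\hbar$ while preserving translations and the automorphisms of the gauge data. The case left open by earlier work is the minimal twist in dimension nine. We compute its two-loop anomaly and show that it can be cancelled if and only if every simple factor is $\fsl_2$ or $\fsl_3$. For $\fsl_3$ the cancellation necessarily breaks charge conjugation. For $\fsl_2$ we construct a quantization to all orders.
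\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Elliott, Safronov and Williams \cite{ESW} computed the twists of super Yang--Mills theory in dimensions 2 through 10 as classical field theories, and asked which of them survive quantization. In this paper we extend their classification to the quantum level on flat space. We use three tools: a formula for the anomaly as an integral over Schwinger parameters, restriction to a Cartan subalgebra, and a bound on the cohomology of a current algebra in four variables.

\subsection*{Twisted Theories and Their Quantizations}

Fix a nonzero complex semisimple Lie algebra $\fg$ with a nondegenerate invariant pairing, and a matter representation where one is allowed. Each twist in \cite[Tables 1--4]{ESW} is either perturbatively trivial or equivalent to a theory on $\RR^m\times\CC^d$ with fields and action
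\begin{equation}\label{eq:action}
A\in\Omega^\bullet(\RR^m)\,\widehat\otimes\,\Omega^{0,\bullet}(\CC^d)\otimes\Pi\fl,\qquad
S=\int \dd^dz\left(\tfrac12\langle A,(\dd_x+\bar\partial)A\rangle+\tfrac16\langle A,[A,A]\rangle\right).
\end{equation}
Here $\fl\supset\fg$ is a finite-dimensional Lie superalgebra with an invariant pairing, into which we absorb the matter and any Dolbeault directions. These are the models we quantize.

A \defterm{quantization} will always mean a translation-invariant perturbative BV quantization in the sense of Costello \cite{Cos11,CG}. Arbitrary local counterterms are allowed, but no new fields. We call a quantization \defterm{symmetric} if it is also invariant under the automorphisms of $\fg$, with its pairing and matter representation. In a pure gauge theory these include \defterm{charge conjugation}, that is, the Chevalley involution.

\subsection*{Earlier Work on Quantization}

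Wang and Williams \cite{WW} proved that the theories \eqref{eq:action} are ultraviolet finite, that they have no anomalies when $m\ge2$, and that their odd-loop anomalies vanish when $m=1$. The one-loop case is due to Gwilliam, Rabinovich and Williams \cite{GRW}, and it suffices for theories of BF type; see also \cite{EGW}. The vanishing for $m\ge2$ is also established in \cite{GKW,BG}. For $m=0$ the one-loop anomaly is well understood \cite{Wil,CL}.

These methods decide every twist but one. The minimal twist in dimension nine has $(m,d)=(1,4)$ and $\fl=\fg$. It has a single topological direction and is not one-loop exact, so the results above quantize it only modulo $\hbar^2$. The closest earlier work concerns the analogous theory on $\RR\times\CC^2$. Wang and Williams expected that theory to have a two-loop anomaly, and Costello \cite{Cos16} quantized its noncommutative deformation for $\mathfrak{gl}_N$ by a cohomological argument.

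Our treatment of graph integrals follows \cite{BGKWY,GKW,WW}. The form attached to the topological direction is studied in \cite{BG,BH}, and its integral over the theta graph is known to be nonzero \cite{BHP}.

\subsection*{Summary of Quantized Twists}

\begin{mainthm}\label{thm:A}
A twist of the form \eqref{eq:action} admits a symmetric quantization to all orders in $\hbar$ exactly in the following cases.
\begin{enumerate}
\item $m=0$, and $\str_\fl(\ad X)^{d+1}=0$ for all $X\in\fg$.
\item $(m,d)=(1,4)$, and every simple factor of $\fg$ is $\fsl_2$.
\item $m\ge1$ and $(m,d)\ne(1,4)$.
\end{enumerate}
\end{mainthm}

\begin{table}[ht]
\centering
\begin{tabular}{c|l|c|l}
Dimension & Twist & $(m,d)$ & Symmetric quantization exists\\ \hline
10 & holomorphic & $(0,5)$ & never\\
9 & minimal & $(1,4)$ & iff $\fg\cong\fsl_2^{\oplus r}$\\
8 & holomorphic & $(0,4)$ & always\\
7, 5, 3 & minimal & $(1,3),(1,2),(1,1)$ & always\\
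6 & holomorphic, matter $U$ & $(0,3)$ & iff $\tr_UX^4=2\tr_\fg X^4$\\
4 & holomorphic, $\mathcal N=1$, matter $R$ & $(0,2)$ & iff $\tr_RX^3=0$\\
4 & holomorphic, $\mathcal N=2,4$ & $(0,2)$ & always\\
2 & holomorphic, chiral & $(0,1)$ & iff $\str_\fl(\ad X)^2=0$\\
2 & holomorphic, non-chiral & $(0,1)$ & always\\
any & all remaining twists & $m\ge2$, or trivial & always
\end{tabular}
\caption{Quantizations of the twists of super Yang--Mills theory.}
\label{table}
\end{table}

Table \ref{table} spells out the theorem. Its new entry is dimension nine. The other entries follow from the work cited above, and we include their short derivations for completeness. In dimension nine we prove a sharper statement.

\begin{mainthm}\label{thm:B}
Consider the minimal twist of nine-dimensional super Yang--Mills theory.
\begin{enumerate}
\item It admits a quantization modulo $\hbar^3$ if and only if every simple factor of $\fg$ is $\fsl_2$ or $\fsl_3$.
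\item If some factor is $\fsl_3$, no quantization modulo $\hbar^3$ is invariant under charge conjugation.
\item If every factor is $\fsl_2$, it admits a symmetric quantization to all orders.
\end{enumerate}
\end{mainthm}

Thus for $\mathfrak{so}_{32}$, $\mathfrak e_8$ or $\fsl_N$ with $N\ge4$, the twist has an anomaly which is invisible at one loop and which no counterterm removes. The word ``symmetric'' can be deleted from Theorem \ref{thm:A} with one possible exception. We do not know whether the two-loop quantization for $\fsl_3$, which breaks charge conjugation, extends to all orders.

\subsection*{Outline of the Paper}

Part \ref{part:formalism} develops the tools. Section \ref{sect:BV} gives the formula for the anomaly and Section \ref{sect:cohomology} contains the cohomological results. Part \ref{part:classification} goes through the twists in order of decreasing dimension. Theorem \ref{thm:B} is proved in Section \ref{sect:9d}.

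\part{Anomalies of Twisted Gauge Theories}\label{part:formalism}

\section{The Quantum BV Formalism}\label{sect:BV}

In this section $m\in\{0,1\}$ and $d\ge1$. Everything is $\ZZ/2\ZZ$-graded, and functionals are taken modulo constants. Write $Q=\dd_x+\bar\partial$, let $I_0$ be the cubic term of \eqref{eq:action}, and put $D=\{I_0,-\}$. The local functionals form a complex $(\oloc,Q+D)$. We write $\partial_i=\partial/\partial z_i$ and $\partial=\sum\dd z_i\,\partial_i$, and fix a Cartan subalgebra $\fh\subset\fg$ with Weyl group $W$.

\subsection{Holomorphic Functionals}

\begin{definition}
A local functional is \defterm{holomorphic} if it is the integral against $\dd^dz$ of a constant-coefficient polynomial in the form $A$ and its $z$-derivatives. Formal sums over the number of fields, or \defterm{legs}, are allowed. We denote the space of such functionals by $\cF$.
\end{definition}

An element of $\cF$ with $k$ legs is determined by its \defterm{symbol}. This is a polynomial, valued in $(\fl^*)^{\otimes k}$, in momenta $\lambda_1,\dots,\lambda_k\in\CC^d$ subject to $\sum\lambda_l=0$. The \defterm{weight} is its degree in the momenta. The operator $Q$ vanishes on $\cF$, and $(\cF,D)$ is the reduced Chevalley--Eilenberg complex of $\fl[z_1,\dots,z_d]$ modulo total derivatives.

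\begin{lemma}\label{lm:restrict}
If $X\in\cF$ is exact in $\oloc$, then its restriction $X|_\fh$ to $\fh$-valued fields is zero.
\end{lemma}
\begin{proof}
Since $\fh$ is abelian, $X|_\fh$ is $Q$-exact. Its $k$-linear part therefore vanishes on $k-1$ holomorphic functions and one compactly supported form of top degree, as these are all $Q$-closed. Such evaluations determine the symbol.
\end{proof}

\begin{lemma}\label{lm:holrep}
Every translation-invariant cocycle in $\oloc$ is cohomologous to a $\fg$-invariant element of $\cF$. If the cocycle is invariant under charge conjugation, this element may be chosen invariant too.
\end{lemma}
\begin{proof}
Apart from its factor $(\fl^*)^{\otimes k}$, a translation-invariant $k$-linear functional is a polynomial in three sets of variables: the $\lambda_l$; even variables $y_l^a$ recording derivatives in $(x,\bar z)$; and odd variables $\theta_l^a$ selecting components of forms. The relations are $\sum\lambda_l=\sum y_l=0$, and $Q$ is the derivation $\theta_l^a\mapsto y_l^a$. The pairs $(\theta_l,y_l)$ with $l<k$ are contractible. Hence the $Q$-cohomology consists of polynomials in the $\lambda_l$ and $\sum_l\theta_l$. These are the functionals $\int\eta\wedge X$, with $\eta$ a constant form in $\dd x,\dd\bar z$ and $X$ a holomorphic density.

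Filter by the number of legs. It follows that every translation-invariant cocycle is cohomologous to a sum $\sum_\eta\int\eta\wedge X_\eta$ over a basis of constant forms, with each $\int X_\eta$ a cocycle in $\cF$. If $\eta$ has positive degree, then $\eta=Q\eta'$ for a form $\eta'$ with coefficients linear in $(x,\bar z)$. In that case $\int\eta\wedge X_\eta=\pm(Q+D)\int\eta'\wedge X_\eta$ is exact.

Finally, $\fg$ acts semisimply on $\cF$ and trivially on its cohomology, so we may project onto invariants. All the steps commute with charge conjugation.
\end{proof}

A quantization is a family of effective interactions $I[L]$ that satisfies the renormalization group flow, the locality axiom and the quantum master equation
\begin{equation}\label{eq:QME}
QI[L]+\tfrac12\{I[L],I[L]\}_L+\hbar\Delta_LI[L]=0.
\end{equation}
We use the following standard result.

\begin{theorem}[{\cite[Chapter 5]{Cos11}, \cite[Chapter 7]{CG}}]\label{thm:obstruction}
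Suppose that $I[L]$ satisfies the first two axioms, and satisfies \eqref{eq:QME} modulo $\hbar^n$. As $L\to0$, the coefficient of $\hbar^n$ in \eqref{eq:QME} converges to an odd cocycle $O_n\in\oloc$, and \eqref{eq:QME} holds modulo $\hbar^{n+1}$ if and only if $O_n=0$. The class of $O_n$ depends only on the homotopy class of the quantization modulo $\hbar^n$, and it vanishes if that quantization extends modulo $\hbar^{n+1}$. Two quantizations modulo $\hbar^2$ differ, as $L\to0$, by $\hbar$ times an even local cocycle. They are homotopic if this cocycle is exact.
\end{theorem}

\subsection{Graph Integrals}

Take the gauge fixing operator $Q^*=-\sum_i\partial_i\iota_{\partial/\partial\bar z_i}-\frac14\partial_x\iota_{\partial/\partial x}$, with heat kernel $K_t$ and propagator $\sP=\int Q^*K_t\,\dd t$. As in \cite{GKW,WW}, the kernels $K_t$ and $Q^*K_t\,\dd t$ combine into a single form
\[
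G_t=c\,e^{-q^2-u\cdot z}\,\dd q\,\dd u_1\cdots\dd u_d,\qquad q=x/\sqrt t,\quad u=\bar z/t.
\]
Here $\dd$ also acts on $t$, we work modulo the $\dd z_i$, and $q$ is omitted if $m=0$. The letters $c,c'$ will denote nonzero constants.

Let $I\in\cF[[\hbar]]$ be even and at least cubic. Let $\Gamma$ be a connected graph with vertices $V$, edges $E$ and $b=|E|-|V|+1$ loops. Placing $I$ at the vertices and $G_{t_e}$ on the edges, and integrating over positions, gives a form $\Omega_\Gamma$ on $(0,\infty)^E$ with values in functionals. By the finiteness theorem of \cite{WW}, the sum
\[
I[L]=\sum_\Gamma\frac{\hbar^b}{|\Aut\Gamma|}\int_{(0,L]^E}\Omega_\Gamma
\]
is well defined and satisfies the renormalization group and locality axioms. The last two terms of \eqref{eq:QME} are given by the same sum, with $\Omega_\Gamma$ integrated over the outer faces $\{\max t_e=L\}$.

Choose a root $v_0\in V$ and a spanning tree $\mathcal T$. Regard $\Gamma$ as an electrical network with resistances $t_e$, whose sources are the momenta of the legs. Let $\zeta_v(t)\in\CC^d$ be the potentials, with $\zeta_{v_0}=0$, and let $j_e(t)\in\CC^d$ be the currents. Put
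\[
\omega^{\rm hol}_\Gamma=\prod_{i=1}^d\prod_{e\notin\mathcal T}\dd j_e^i,\qquad
\omega^{\rm top}_\Gamma=\int_{(x_v)_{v\ne v_0}}\prod_{e\in E}\pi^{-1/2}e^{-q_e^2}\dd q_e,
\]
with $\omega^{\rm top}_\Gamma=1$ if $m=0$. These forms have degrees $db$ and $mb$. Both descend to the simplex $\sigma_\Gamma=(0,\infty)^E/\RR_{>0}$.

\begin{prop}\label{prop:anomaly}
As $L\to0$, the left side of \eqref{eq:QME} converges to
\[
\Theta(I)=\sum_{\Gamma:\,E\neq\emptyset}\frac{\hbar^b}{|\Aut\Gamma|}\,\Theta_\Gamma\in\cF[[\hbar]].
\]
The symbol of $\Theta_\Gamma$ is obtained by placing $v_0$ at the origin and exponentials $e^{\lambda_l\cdot z}$ on the legs, and integrating over the other vertices and over $\sigma_\Gamma$. Explicitly, it is
\[
\pm c^b\int_{\sigma_\Gamma}\omega_\Gamma^{\rm top}\wedge\omega_\Gamma^{\rm hol}\cdot\mathcal V_\Gamma,
\]
where $\mathcal V_\Gamma$ is the contraction of the vertex symbols, evaluated on the currents and the leg momenta.
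\end{prop}
\begin{proof}
Expand the legs in plane waves $e^{\lambda\cdot z-\bar\lambda\cdot\bar z+ipx}$ with Schwartz coefficients. The integral over $v_0$ imposes conservation of momentum. We perform the other position integrals at fixed $t$.

Consider one holomorphic direction. Let $\sL$ be the Laplacian of $\Gamma$ with conductances $1/t_e$, grounded at $v_0$, so that $\zeta=\sL^{-1}\lambda$. For any polynomial $f$,
\[
\int e^{-\bar z^T\sL z+\lambda\cdot z-\bar\lambda\cdot\bar z}f(\bar z)=\frac{\pi^{|V|-1}}{\det\sL}\,f(\zeta)\,e^{-\bar\lambda\cdot\zeta},\qquad |e^{-\bar\lambda\cdot\zeta}|\le1.
\]
A unimodular change of basis gives $\prod_e\dd u_e=\pm\prod_{v\ne v_0}\dd(\sL\bar z)_v\wedge\prod_{e\notin\mathcal T}\dd u_e$. The first product supplies the volume form and cancels $\det\sL$. In all other factors, $\bar z_v-\bar z_{v_0}$ and $u_e$ are replaced by $\zeta_v$ and $j_e$, and likewise for their differentials. A $z$-derivative of $G_{t_e}$ produces a factor $\pm u_e$, so the vertex symbols are evaluated on the currents.

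In the real direction, $(q_e)$ ranges over a subspace $C(t)\subset\RR^E$, and $x_v-x_{v_0}$ is a signed sum of terms $\sqrt{t_e}\,q_e$. The integral is therefore the pullback, along $t\mapsto(C(t),(\sqrt{t_e}))$, of a smooth form on the product of an oriented Grassmannian with $\RR^E$. Setting the second argument to zero leaves $\omega_\Gamma^{\rm top}$.

Thus $\Omega_\Gamma$ is a finite sum of terms $h\,\dd f_1\wedge\dots\wedge\dd f_n$. On $(0,L]^E$ the coefficient $h$ is bounded by a polynomial in the momenta. Each $f_i$ is a normalized Pl\"ucker coordinate of $C(t)$, some $\sqrt{t_e}$, or a coefficient of $j_e$ or $\zeta_v$ as a linear function of $\lambda$. These functions are semi-algebraic. They are bounded, since no edge carries more than the total current. A semi-algebraic map between spaces of equal dimension has boundedly many preimages over regular values. So $\dd f_1\wedge\dots\wedge\dd f_n$ is absolutely integrable on the cube or on an outer face, as in \cite{HLTV}.

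Now substitute $t\mapsto Lt$. This fixes $C(t)$ and $j$, and sends $\sqrt{t_e}$ and $\zeta$ to zero as $L\to0$. The limiting form descends to $\sigma_\Gamma$. By dominated convergence, the integral over the cube tends to zero when $E\ne\emptyset$, so $QI[L]\to QI=0$. The integral over the outer faces tends to the stated expression.
\end{proof}

The graphs with a single edge contribute $\frac12\{I,I\}$. The next lemma collects known constraints on the others \cite{GKW,WW}.

\begin{lemma}\label{lm:vanishing}
If $\Theta_\Gamma\ne0$, then $|E|=(m+d)b+1$, and $\Gamma$ has no self-loop and no cut vertex. If also $m=1$, then $b$ is even.
\end{lemma}
\begin{proof}
The first condition compares the degree of the integrand with $\dim\sigma_\Gamma$. The form $G_t$ and its $z$-derivatives pull back to zero on the diagonal, which excludes self-loops. If there is a cut vertex, then $C(t)$ and $j$ are unchanged when the edges on one side of it are rescaled. The integrand is then pulled back from a space of dimension less than $\dim\sigma_\Gamma$. Finally, the substitution $x\mapsto-x$ gives $\omega^{\rm top}_\Gamma=(-1)^b\omega^{\rm top}_\Gamma$.
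\end{proof}

For $p\in\CC^d$, possibly depending on other parameters, let $G^p_t$ denote $G_t$ with $u=\bar z/t-p$.

\begin{lemma}\label{lm:convolution}
Let $m=1$ and let $d$ be even. Put $T=t'+t''$ and $p'=(t'p+t''\lambda)/T$. Then
\[
\int_y\dd^dz\;G^p_{t'}(y_1-y)\,e^{\lambda\cdot z}\,G_{t''}(y-y_2)=\pm\,e^{\lambda\cdot z_2}\,G^{p'}_T(y_1-y_2)
\]
with a universal sign, where $z_2$ is the complex part of $y_2$. Moreover $\omega^{\rm top}_\Gamma$ depends on the parameters of two edges meeting at a bivalent vertex only through their sum.
\end{lemma}
\begin{proof}
In the real direction, rotate $(q',q'')$ by an angle $\varphi(t',t'')$ to $(q,q^\perp)$, where $q=(x_1-x_2)/\sqrt T$. Then $\dd q'\dd q''=(\dd q-q^\perp\dd\varphi)(\dd q^\perp+q\,\dd\varphi)$. Integrating against the Gaussian in $q^\perp$ leaves $e^{-q^2}\dd q$. This also proves the last sentence.

In the holomorphic directions, the Gaussian integral of Proposition \ref{prop:anomaly} imposes $u''=u'+\lambda$. Since $\bar z_1-\bar z_2=t'(u'+p)+t''u''$, we get $u'=(\bar z_1-\bar z_2)/T-p'$. The remaining exponent is $-u'\cdot(z_1-z_2)+\lambda\cdot z_2$.
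\end{proof}

\section{Cohomology of Current Algebras}\label{sect:cohomology}

In this section $(m,d)=(1,4)$ and $\fl=\fg$. The field $A$ is odd, and a holomorphic functional is even exactly when it has an odd number of legs.

\subsection{Shift-Invariant Functionals}

\begin{definition}
A holomorphic functional is \defterm{shift-invariant} if its symbol vanishes whenever some $\lambda_l=0$. A \defterm{basic cochain} is a $\fg$-invariant polynomial in the $z$-derivatives of $A$ of positive order. The \defterm{excess} of a functional or cochain with $k$ legs and weight $w$ is $2k-w$.
\end{definition}

Let $\fm\subset\CC[z_1,\dots,z_4]$ be the ideal of the origin. The basic cochains form the complex $\cC=C^\bullet(\fg\otimes\fm)^\fg$, with differential $D$. This differential raises the excess by 2. The total derivatives $\partial_i$ commute with $D$ and lower the excess by 1.

\begin{lemma}\label{lm:cartan}
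Let $J\in\cF$ be a $\fg$-invariant cocycle. Then $J|_\fh$ is shift-invariant. Its part with $k$ legs has weight at least $k-1$, and at least $k$ if $k\ge6$. Its part with five legs and weight four is
\[
J_P=\int P(A,\partial A,\partial A,\partial A,\partial A)\qquad\text{for some }P\in\operatorname{Sym}^5(\fh^*)^W.
\]
\end{lemma}
\begin{proof}
For $\xi\in\fg$, let $\iota_\xi$ insert the constant field $\xi$. Up to sign, $[D,\iota_\xi]$ is the action of $\xi$. Hence $\iota_\eta J$ is closed and $\iota_{[\xi,\eta]}J=\pm D\iota_\xi\iota_\eta J$. Since $\fg$ is perfect, every $\iota_\xi J$ is exact, and so vanishes on $\fh$. Taking $\xi\in\fh$ gives shift-invariance.

Eliminate $\lambda_k$ from the symbol. The result vanishes when any of $\lambda_1,\dots,\lambda_{k-1}$ does, so it has degree at least $k-1$, and its part of degree $k-1$ is multilinear. This part also vanishes when $\lambda_1+\dots+\lambda_{k-1}=0$. Separating multidegrees shows that it is alternating. It is therefore zero for $k\ge6$, and a multiple of $\det(\lambda_1,\dots,\lambda_4)$ for $k=5$. That determinant is antisymmetric in all five momenta, so its coefficient is a symmetric tensor.
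\end{proof}

\begin{lemma}\label{lm:basic}
For $k\ge6$, integration identifies $\cC^k/\sum_i\partial_i\cC^k$ with the space of $\fg$-invariant, shift-invariant functionals with $k$ legs.
\end{lemma}
\begin{proof}
Let $R$ be the polynomial ring in one momentum, and $R_+$ the ideal of the origin. The complex $N^\bullet=(R\to\CC)^{\otimes k}$ resolves $R_+^{\otimes k}$. It is a complex of modules over the ring $S$ of polynomials in the total momentum. The module $N^j$ is free for $j<k$, and $N^k=\CC$. So $Z^j=\ker(N^j\to N^{j+1})$ is a $(k-j)$-th syzygy of $\CC$.

Since $S$ has global dimension four, $Z^1$ and $Z^2$ are flat. Hence $0\to R_+^{\otimes k}\to N^0\to N^1$ stays exact after applying $-\otimes_S\CC$. The kernel of the last map then consists of the shift-invariant symbols. Now tensor with $(\fg^*)^{\otimes k}$ and take the antisymmetric $\fg$-invariant part.
\end{proof}

\subsection{A Vanishing Theorem in Rank One}

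\begin{prop}\label{prop:bound}
For $\fg=\fsl_2$, the cohomology of $\fg\otimes\fm$ vanishes in excess greater than $4$.
\end{prop}
\begin{proof}
For a multi-index $\mathbf a\ne0$, put $\phi(\mathbf a)=\sum_{i<j}a_ia_j$. Then
\[
\phi(\mathbf a+\mathbf b)-\phi(\mathbf a)-\phi(\mathbf b)=\sum_{i\ne j}a_ib_j\ge0,
\]
with equality exactly when $z^{\mathbf a}$ and $z^{\mathbf b}$ are powers of the same variable. So $\phi$ filters $\fg\otimes\fm$, and the associated graded Lie algebra is
\[
\bigoplus_{i=1}^4z_i\,\fg[z_i]\ \oplus\ \mathfrak a,
\]
where $\mathfrak a$ is abelian and spanned by monomials involving at least two variables. In each weight the cochain complex is finite-dimensional. It therefore suffices to prove the bound for the associated graded algebra.

The monomials in $\mathfrak a$ have degree at least 2, so its cochains have excess at most 0. By the Garland--Lepowsky theorem \cite{GL}, $H^k(z\,\fsl_2[z])$ is concentrated in weight $k(k+1)/2$. Its excess is $k(3-k)/2\le1$. The K\"unneth formula gives the claim.
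\end{proof}

\begin{corollary}\label{cor:exact}
Let $\fg=\fsl_2$. Every $\fg$-invariant, shift-invariant cocycle in $\cF$ with $k\ge8$ legs and excess $8$ is $D$ of the integral of a basic cochain.
\end{corollary}
\begin{proof}
By Lemma \ref{lm:basic}, the cocycle is $\int X$ with $X\in\cC^k$, and $DX=\sum\partial_iX^i$ with $X^i\in\cC^{k+1}$ of excess 11. No basic cochain has excess above 12, because the only variables of positive excess are the twelve odd variables $\partial_iA^a$. Thus $DX^i=0$, and $X^i=DY^i$ by Proposition \ref{prop:bound}. Then $X-\sum\partial_iY^i$ is a cocycle of excess 8, so it is exact by the same proposition.
\end{proof}

\part{Classification of Quantizations}\label{part:classification}

\section{Dimension 10}\label{sect:10d}

We first recall the one-loop anomaly of a holomorphic theory \cite{Wil,CL}. Let $m=0$ and $I=I_0$. By Lemma \ref{lm:vanishing}, the only one-loop graph that contributes is the wheel with $d+1$ vertices. The integral of $\omega^{\rm hol}_\Gamma$ over its simplex is $\pm\det(\lambda_1,\dots,\lambda_d)/d!$. The obstruction at order $\hbar$ is therefore
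\begin{equation}\label{eq:wheel}
\Theta_1=c\int\str_\fl\big(\ad A\,(\ad\partial A)^d\big).
\end{equation}
On $\fh$, its symbol is a nonzero multiple of the product of this determinant with the polarization of $\str_\fl(\ad X)^{d+1}$. An invariant polynomial on $\fg$ is determined by its restriction to $\fh$. So Lemma \ref{lm:restrict} gives the following.

\begin{prop}\label{prop:wheel}
If $m=0$ and $\str_\fl(\ad X)^{d+1}\neq0$ for some $X\in\fg$, there is no quantization modulo $\hbar^2$.
\end{prop}

In dimension ten we have $\fl=\fg$ and $d=5$. The trace is $\sum_\alpha\alpha(X)^6$, summed over the roots, and this polynomial is nonzero. So the ten-dimensional twist is always anomalous.

\section{Dimension 9}\label{sect:9d}

Here $(m,d)=(1,4)$ and $\fl=\fg$. By Lemma \ref{lm:vanishing}, $\Theta(I_0)=\hbar^2\Theta_2+O(\hbar^4)$ for some $\Theta_2\in\cF$.

\subsection{The Two-Loop Anomaly}

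Choose root vectors with $\langle e_\alpha,e_{-\alpha}\rangle=1$ and $[e_\alpha,e_\beta]=N_{\alpha\beta}e_{\alpha+\beta}$. Let $n_{\alpha\beta}=N_{\alpha\beta}N_{-\alpha,-\beta}$. Within a simple factor, the numbers $n_{\alpha\beta}$ for which $\alpha+\beta$ is a root are positive multiples of one nonzero constant.

\begin{theorem}\label{thm:twoloop}
The functional $\Theta_2$ is the integral of a $\fg\times\fsl_4$-invariant polynomial of degree eight in the first derivatives $\partial_iA$. On $\fh$-valued fields,
\[
\Theta_2=c\sum_{\alpha+\beta+\gamma=0}n_{\alpha\beta}\int\dd^4z\,\prod_{i=1}^4\alpha(\partial_iA)\,\beta(\partial_iA),
\]
where $c\ne0$ and the sum is over triples of roots.
\end{theorem}
\begin{proof}
By Lemma \ref{lm:vanishing}, the contributing graphs have eleven edges and no cut vertex. They are the theta graphs with eight legs attached directly to the three strands. Orient the strands from one trivalent vertex $y_1$ to the other, $y_2$. The sum over graphs is $\frac1{12}$ times the sum over the numbers of legs on the three strands.

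\emph{The strands.} Write $A=\sum_l\theta_le^{\lambda_l\cdot z}$ with odd coefficients $\theta_l$. With its Koszul signs, a strand with $n$ legs is the kernel of $(-1)^n\sP\,(\ad A)\,\sP\cdots(\ad A)\,\sP$. Let $T$ be the sum of its Schwinger parameters, and let $s_lT$ be the sum of those between the $l$-th leg and $y_2$. Applying Lemma \ref{lm:convolution} $n$ times turns the strand into
\begin{equation}\label{eq:strand}
\varepsilon^n\prod_{l=1}^n\Big(\int_{s_l}\ad\theta_l\Big)\int_Te^{(\sum\lambda_l)\cdot z_2}\,G^p_T(y_1-y_2),\qquad p=\sum_ls_l\lambda_l,
\end{equation}
where $1>s_1>\dots>s_n>0$.

The sign $\varepsilon$ is the same at every step and on every strand. Indeed, each step replaces the three blocks $\int_{t'}G$, $\int_y\ad\theta$, $\int_{t''}G$ by the two blocks $\int_s\ad\theta$, $\int_TG$. All these blocks are even, so reordering them produces no further signs.

\emph{The trivalent vertices.} Put $y_1=0$ and integrate over $y_2$. The topological factor is $\omega^{\rm top}$ for the theta graph with parameters $T_1,T_2,T_3$. It is a form of top degree on the triangle of ratios $(T_1:T_2:T_3)$. As $x$ and these ratios vary, $(q_1,q_2,q_3)$ sweeps out two opposite octants with the same orientation. So its integral over the triangle is $\pm\frac14$.

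We may therefore drop the $\dd T_r$ from the holomorphic factor, which becomes $\prod_i\prod_{r=1}^3(\pm\dd\bar z_i/T_r-\dd p_r^i)$. Its Gaussian integral is a nonzero constant times
\begin{equation}\label{eq:theta}
\prod_{i=1}^4\big(\rho_1\,\dd p_2^i\,\dd p_3^i+\rho_2\,\dd p_3^i\,\dd p_1^i+\rho_3\,\dd p_1^i\,\dd p_2^i\big),\qquad
\rho_r=\frac{T_r^{-1}}{T_1^{-1}+T_2^{-1}+T_3^{-1}}.
\end{equation}
Each of the eight forms $\dd s_l$ must occur once, and it comes with one factor of $\lambda_l$. So every leg carries exactly one derivative. Invariance under $\fsl_4$ follows from the $\mathrm{SU}(4)$-invariance of $G_t$. This proves the first claim.

\emph{Restriction to $\fh$.} Now let $A$ take values in $\fh$. The strands decompose according to weights $\alpha_1,\alpha_2,\alpha_3$ of $\fg$ with sum zero, and $\ad\theta_l$ acts on the $r$-th strand by $\alpha_r(\theta_l)$. The coefficients of \eqref{eq:theta} do not depend on the $s_l$, so the ordered simplex in \eqref{eq:strand} contributes $1/n!$. Summing over $n$ applies the operator
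\[
\exp\Big(\varepsilon\sum_i\alpha_r(\partial_iA)\frac{\partial}{\partial(\dd p_r^i)}\Big)
\]
and then sets $\dd p_r=0$. In other words, it substitutes $\varepsilon\,\alpha_r(\partial_iA)$ for $\dd p_r^i$.

For fixed $i$, the elements $a_r=\alpha_r(\partial_iA)$ are odd and sum to zero. Hence $a_2a_3=a_3a_1=a_1a_2$. Since $\rho_1+\rho_2+\rho_3=1$, the product \eqref{eq:theta} becomes $\prod_i\alpha_1(\partial_iA)\alpha_2(\partial_iA)$, independently of the $T_r$. This vanishes unless $\alpha_1$ and $\alpha_2$ are linearly independent, in which case all three weights are roots. The two trivalent vertices then contribute $n_{\alpha_1\alpha_2}$.
\end{proof}

We will test the anomaly on fields $A=aH+a'H'$, where $H,H'\in\fh$ and $a,a'$ are odd scalar fields. Put
\[
\Xi=\int\dd^4z\prod_{i=1}^4\partial_ia\,\partial_ia',\qquad
\sA(H,H')=\sum_{\alpha+\beta+\gamma=0}n_{\alpha\beta}\big(\alpha(H)\beta(H')-\alpha(H')\beta(H)\big)^4.
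\]
Then $\Theta_2(A)=c\,\sA(H,H')\,\Xi$. The functional $\Xi$ is nonzero, since its symbol is a multiple of $\det(\lambda_1,\dots,\lambda_4)\det(\lambda_5,\dots,\lambda_8)$.

If $H,H'$ are real and lie in a simple factor, no cancellation occurs in $\sA$. So $\sA(H,H')\ne0$ as soon as two roots whose sum is a root restrict to independent forms on the span of $H$ and $H'$. In particular, $\sA$ is nonzero on every simple factor of rank at least two.

\subsection{One-Loop Counterterms}

A counterterm of order $\hbar$ changes the two-loop obstruction, so we must examine all of them. For a binary quartic $f=\sum_kf_ks^{4-k}t^k$ with coefficients in $\fh$ or in $\CC$, define the apolar invariant
\[
\ap(f)=2\langle f_0,f_4\rangle-\tfrac12\langle f_1,f_3\rangle+\tfrac16\langle f_2,f_2\rangle.
\]
For a quintic polynomial $P$ on $\fh$, put $\sB_P(H,H')=\ap\big(\nabla P(sH+tH')\big)$.

The variation of $J_P$ is $\int\langle\delta A,\nabla P(\partial A)\rangle$. Let $E_k$ be the coefficient of $\dd^4z$ in $(\partial a)^{4-k}(\partial a')^k$. Expanding gives
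\begin{equation}\label{eq:apolar}
E_kE_{4-k}=(-1)^k\binom4k^{-1}E_0E_4,
\end{equation}
and $E_0E_4$ is a nonzero multiple of the integrand of $\Xi$. Hence $\{J_P,J_P\}(aH+a'H')=c'\,\sB_P(H,H')\,\Xi$.

\begin{prop}\label{prop:criterion}
Suppose that there is a quantization modulo $\hbar^3$. Then $\sB_P=\kappa\,\sA$ for some $P\in\operatorname{Sym}^5(\fh^*)^W$ and some $\kappa\ne0$. If the quantization is invariant under charge conjugation, then $\sA=0$.
\end{prop}
\begin{proof}
Modulo $\hbar^2$, the quantization differs from the one built from $I_0$ by a translation-invariant even cocycle. By Lemma \ref{lm:holrep} and Theorem \ref{thm:obstruction}, it is homotopic modulo $\hbar^2$ to the one built from $I_0+\hbar J$, for some $\fg$-invariant even cocycle $J\in\cF$. Every term of $J$ has an odd number of legs. That number is at least three, because $\fg$ has no invariant linear forms.

One-loop graphs do not contribute, so the obstruction for $I_0+\hbar J$ at order $\hbar^2$ is $\Theta_2+\frac12\{J,J\}$. It must be exact. By $\fh$-invariance, the gradient of $J$ at an $\fh$-valued field is $\fh$-valued. Lemma \ref{lm:restrict} therefore gives
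\[
\Theta_2|_\fh+\tfrac12\{J|_\fh,J|_\fh\}=0.
\]
Take the part with eight legs and weight eight. By Lemma \ref{lm:cartan}, the bracket of the terms with three and seven legs has weight at least $2+7$. The terms with five legs have weight at least four. So only $\{J_P,J_P\}$ contributes, which gives the first claim.

In the invariant case we may take $J$ invariant. Charge conjugation acts by $-1$ on $\fh$, so $J|_\fh=0$, and hence $\sA=0$.
\end{proof}

\subsection{Gauge Algebras of Higher Rank}

\begin{theorem}\label{thm:nogo}
If $\fg$ has a simple factor other than $\fsl_2$ and $\fsl_3$, there is no quantization modulo $\hbar^3$.
\end{theorem}
\begin{proof}
We show that $\sB_P=\kappa\sA$ has no solution with $\kappa\ne0$. Take $H,H'$ in the given factor. There $\nabla P$ is fixed by the Weyl groups of the other factors, so it lies in the given factor too. Thus we may assume that $\fg$ is simple. A nonzero invariant of degree five exists only in types $A$, $D_5$ and $E_6$. In the other types $P=0$, while $\sA\ne0$.

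\emph{Type $D_5$.} Here $P$ is a multiple of $x_1x_2x_3x_4x_5$. Its gradient vanishes on the plane $x_3=x_4=x_5=0$. The roots $x_1-x_3$ and $x_3-x_2$ show that $\sA\ne0$ on this plane.

\emph{Type $E_6$.} Here $P$ is a multiple of $\tr_{27}X^5$ \cite{Cox}. Take the Cartan subalgebra of the first factor of $\fsl_3^{\oplus3}\subset\mathfrak e_6$. On this plane $\sA\ne0$. The plane is the fixed space of the Weyl groups of the other two factors, so $\nabla P$ is tangent to it. The representation $27$ restricts to the first factor as $3^{\oplus3}\oplus\bar3^{\oplus3}\oplus1^{\oplus9}$, which is self-dual. So $P$, and hence $\nabla P$, vanishes on the plane.

\emph{Type $\fsl_N$, $N\ge4$.} Use the trace form, and write the diagonal entries of $sH+tH'$ as linear forms $w_1,\dots,w_N$ in $(s,t)$. Let $[ij]$ be the determinant of $w_i$ and $w_j$, and let $p_k=\sum_iw_i^k$. Up to a nonzero constant,
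\[
\sA=\sum_{i<j<k}\big([ij]+[jk]+[ki]\big)^4.
\]
Every invariant quintic can be written as $P=\frac\mu5p_5+\nu\,(p_2p_3-\frac65p_5)$. Its gradient is the traceless part of the vector with entries
\[
(\mu-6\nu)w_i^4+\nu h_i,\qquad h_i=2w_ip_3+3w_i^2p_2.
\]
The quartic $w_i^4$ is orthogonal, for $\ap$, to every multiple of $w_i$. Therefore
\[
\sB_P=\nu^2\sum_i\ap(h_i)-\frac1N\ap\big(\mu p_4+\nu(3p_2^2-6p_4)\big).
\]
We evaluate these formulas on three planes, padding each list with zeros.
\begin{center}
\begin{tabular}{c|c|c}
$(w_i)$ & $\sA$ & $\sB_P$\\ \hline
$(s,\,t,\,-s-t)$ & $3N+72$ & $-6\mu^2/N$\\
$(s,\,-s,\,t,\,-t)$ & $4N+48$ & $24\nu^2-(8\mu^2+96\nu^2)/N$\\
$(s,\,s,\,t,\,t,\,-2s-2t)$ & $68N+2160$ & $120\nu^2-(136\mu^2+768\mu\nu+96\nu^2)/N$
\end{tabular}
\end{center}
The values of $\sA$ are $3^4+3(N-3)$, $\ 4\cdot2^4+4(N-4)$ and $4\cdot5^4+68(N-5)$. The values of $\sB_P$ come from the following data, where quartics are listed by their coefficients.
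\begin{itemize}
\item In the first row, $p_4=(2,4,6,4,2)$ and $3p_2^2-6p_4=0$. Also $h_i=6w_i^4$.
\item In the second row, $p_4=(2,0,0,0,2)$ and $3p_2^2-6p_4=(0,0,24,0,0)$. Also $h_1=(6,0,6,0,0)$, and $\ap(h_i)=6$ for $i\le4$.
\item In the third row, $p_4=(18,64,96,64,18)$ and $3p_2^2-6p_4=(0,-96,-168,-96,0)$. Also $h_1=(6,-24,-30,-12,0)$ and $h_5=(96,360,528,360,96)$. So $\ap(h_i)=6$ for $i\le4$, and $\ap(h_5)=96$.
\end{itemize}
Rescale $P$ so that $\sB_P=-\sA$. The first two rows give
\[
\mu^2=\tfrac12N(N+24),\qquad(N-4)\nu^2=2N.
\]
This is impossible for $N=4$. For $N\ge5$ the third row gives $\mu\nu=N(N-3)/(N-4)$. Squaring yields $(N-3)^2=(N+24)(N-4)$, that is, $26N=105$. There is no such integer.
\end{proof}

\subsection{\texorpdfstring{The Gauge Algebra $\fsl_3$}{The Gauge Algebra sl3}}

For $\fsl_3$ the anomaly can be cancelled by the twisted form of a nine-dimensional Chern--Simons coupling; compare \cite{BLN} for such couplings.

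\begin{theorem}\label{thm:sl3}
For $\fg=\fsl_3$ there is a quantization modulo $\hbar^3$.
\end{theorem}
\begin{proof}
Let $J=\int\tr\big(A(\partial A)^4\big)$, and put $\tau_k=\tr\big(A(\partial A)^kA(\partial A)^{4-k}\big)$. Then $DJ$ is a multiple of $\int\tau_0$. Cyclicity gives $\tau_2=0$, and so
\[
\partial\tr\big(A^3(\partial A)^3\big)=2\tau_0-\tau_1,\qquad
\partial\tr\big(A^2\,\partial A\,A\,(\partial A)^2\big)=\tau_0+\tau_1.
\]
Thus $\int\tau_0=0$ and $J$ is a cocycle.

Write $\psi_i=\partial_iA$. Both $\Theta_2$ and $\{J,J\}$ are integrals of $\fg\times\fsl_4$-invariant polynomials of degree eight in the $\psi_i$. Let $\mathcal W$ be the space of such polynomials modulo the ideal generated by the entries of $\psi_i\psi_j+\psi_j\psi_i$. Invariant elements of this ideal are $D$-exact, since the differential of $\fg\otimes\fm$ sends $\partial_i\partial_jA$ to $\pm[\psi_i,\psi_j]$.

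We claim that $\mathcal W$ is spanned by $\chi^2$, where $\chi=\tr(\psi_1\psi_2\psi_3\psi_4)$. The $\fg$-invariants are generated by traces of words \cite{Pro}. Modulo the ideal the $\psi_i$ anticommute, so these traces are the components of $\omega_r=\tr(\partial A)^r$ for $r=2,3,4$. The Cayley--Hamilton theorem gives $\omega_4=\frac12\omega_2^2$. Hence $\mathcal W$ is spanned by two elements. One is the square of the Pfaffian of $\omega_2$, a multiple of $\chi^2$. The other is the unique $\fsl_4$-invariant $\varrho$ that is linear in $\omega_2$ and quadratic in $\omega_3$.

To relate them, take auxiliary odd variables $\theta_i,\eta_i$ and put $X=\sum\theta_i\psi_i$ and $Y=\sum\eta_i\psi_i$. Modulo the ideal these are commuting traceless $3\times3$ matrices with even entries, and all words of length five in them vanish. The fundamental trace identity \cite{Pro}, applied to $X,Y,X^2Y,XY^2$, reduces to
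\[
\tr(XY)\tr(X^2Y)\tr(XY^2)=\tr(X^3Y)\tr(XY^3)+\tr(X^2Y^2)^2.
\]
Take the top coefficient in $\theta$ and $\eta$. The left side gives a multiple of $\varrho$. By \eqref{eq:apolar}, the right side gives a nonzero multiple of $(\frac16-\frac14)\chi^2$. On the first plane in the table above, $\int\chi^2$ is a nonzero multiple of $\ap(p_4)\,\Xi=6\,\Xi$. In particular $\chi^2\ne0$ in $\mathcal W$, so $\varrho$ is a multiple of $\chi^2$. This proves the claim.

The first row of the same table, with $N=3$, $\mu=5$ and $\nu=0$, shows that $\{J,J\}$ is nonzero in $\mathcal W$. So there are $k\in\CC$ and $J_2\in\cF$ with $\Theta_2+\frac12k^2\{J,J\}+DJ_2=0$. This says that $\Theta(I_0+\hbar kJ+\hbar^2J_2)$ vanishes modulo $\hbar^3$.
\end{proof}

\subsection{\texorpdfstring{The Gauge Algebra $\fsl_2$}{The Gauge Algebra sl2}}

\begin{theorem}\label{thm:sl2}
For $\fg=\fsl_2$ there is a symmetric quantization to all orders. It is built from an interaction $I=I_0+\sum_{n\geq2}\hbar^nJ_n$ which is a polynomial in $\hbar$. Here $J_n$ is the integral of a basic cochain with $2n+3$ legs and weight $4n$.
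\end{theorem}
\begin{proof}
Put $J_0=I_0$ and $J_1=0$, so that $\Theta$ vanishes modulo $\hbar^2$. Let $n\ge2$, and suppose that $J_2,\dots,J_{n-1}$ have been found so that $\Theta$ vanishes modulo $\hbar^n$. Let $X_n$ be the coefficient of $\hbar^n$ in $\Theta(\sum_{k<n}\hbar^kJ_k)$. It is $\fg$-invariant, and it is a cocycle by Theorem \ref{thm:obstruction}.

A contributing graph has $b$ loops and vertices $J_{n_v}$, with $b+\sum n_v=n$. By Lemma \ref{lm:vanishing} it has $5b+1$ edges and $4b+2$ vertices. Its number of legs is therefore
\[
\sum_v(2n_v+3)-2(5b+1)=2n+4,
\]
and its weight is $4b+4\sum n_v=4n$. So $X_n$ has excess 8 and at least eight legs.

Next we show that $X_n$ is shift-invariant. Set the momentum of one leg to zero. If the leg is attached to a vertex $J_k$ with $k\ge2$, then $\mathcal V_\Gamma=0$.

Otherwise it is attached to a vertex $I_0$. In that case $b\ge1$, since a single edge joining $I_0$ to $J_k$ contributes at order $k<n$. There is no cut vertex, so our vertex meets exactly two edges, with parameters $t'$ and $t''$. No current enters at this vertex, so all the currents depend on $t'$ and $t''$ only through $t'+t''$. The same holds for $\omega^{\rm top}_\Gamma$ by Lemma \ref{lm:convolution}. The integrand is thus pulled back from a simplex of smaller dimension, and its integral vanishes.

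By Corollary \ref{cor:exact}, $X_n=-DJ_n$ with $J_n$ of the required form. Adding $\hbar^nJ_n$ to the interaction changes the coefficient of $\hbar^n$ in $\Theta$ by $DJ_n$. This completes the induction, and Theorem \ref{thm:obstruction} gives the quantum master equation. The quantization is symmetric because every automorphism of $\fsl_2$ is inner.

Finally, there are 12 odd variables with one derivative and 30 with two. A basic cochain with $k$ legs therefore has excess at most $54-k$. Since $J_n$ has excess 6, it vanishes for $n>22$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Quantizations of the simple factors add up to a quantization for $\fg$. So Theorems \ref{thm:nogo}, \ref{thm:sl3} and \ref{thm:sl2} give part 1. Part 2 follows from Proposition \ref{prop:criterion}, since $\sA\ne0$ on $\fsl_3$. Part 3 follows from Theorem \ref{thm:sl2}, using the same counterterms for isometric factors.
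\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:twoloop} applies on $\RR\times\CC^d$ for every even $d\ge2$. There are then $2d$ legs, and the exponent in $\sA$ is $d$. The argument with charge conjugation in Proposition \ref{prop:criterion} also carries over. So if $\fg$ has a simple factor of rank at least two, none of these theories has a symmetric quantization modulo $\hbar^3$. For $d=2$ this confirms, for such $\fg$, the two-loop anomaly expected in \cite{WW}.
\end{remark}

\section{Dimensions 8 and Below}

For $m\ge2$, Wang and Williams \cite{WW} prove that the family $I[L]$ built from $I_0$ satisfies the quantum master equation. It uses no counterterms, so it is symmetric.

Inspecting the tables of \cite{ESW}, every nontrivial twist in dimension at most eight with $m\le1$ has the following property. The algebra $\fl$ has a grading $\fl=\fl_0\oplus\dots\oplus\fl_r$ with $r>0$ and $\fl_0=\fg$, for which the pairing matches $\fl_n$ with $\fl_{r-n}$. For a Hamiltonian reduction, put $\fg,U,\fg^*$ in degrees $0,1,2$. For a cotangent theory, the base is graded in degrees $0,\dots,r-1$ with $\fg$ in degree zero, and we put the dual of its degree $n$ part in degree $r-n$.

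\begin{prop}\label{prop:graded}
For such a twist, $\Theta(I_0)=0$ if $m=1$. If $m=0$, then $\Theta(I_0)=\hbar\Theta_1$, where $\Theta_1$ is given by \eqref{eq:wheel} and depends only on the $\fg$-component of $A$.
\end{prop}
\begin{proof}
The degrees of the legs of a graph add up to $r(|V|-|E|)=r(1-b)$. So graphs with $b\ge2$ vanish, and for $b=1$ all legs lie in $\fl_0$. The graphs with $b=0$ give $\frac12\{I_0,I_0\}=0$. Now apply Lemma \ref{lm:vanishing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The case $m\ge2$ was treated above, and the case $(m,d)=(1,4)$ follows from Theorem \ref{thm:B}. The other twists with $m=1$ are covered by Proposition \ref{prop:graded}.

For $m=0$ the condition is necessary by Proposition \ref{prop:wheel}, and it fails in dimension ten. In lower dimensions it is sufficient by Proposition \ref{prop:graded}. Indeed, $\partial A$ is even, so \eqref{eq:wheel} involves only the symmetrized supertrace.
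\end{proof}

The remaining entries of Table \ref{table} are evaluations of the supertrace. In dimension six, $\fl=\fg\oplus\Pi U\oplus\fg^*$ gives $2\tr_\fg X^4-\tr_UX^4$. In dimensions eight and four the exponent is odd, so self-dual representations do not contribute. Only the chiral matter in dimension four remains, and it gives $-2\tr_RX^3$. For the non-chiral theories in dimension two, $\fl\cong\Pi\fl$ as a representation of $\fg$, so the supertrace vanishes.

\end{document}
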